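\documentclass[10pt]{amsart}
\usepackage{fullpage, amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathrm{II}_1}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\qo}{q_{\mathrm{odd}}}
\newcommand{\qe}{q_{\mathrm{even}}}

\begin{document}

\title{Elementary equivalence and $\mathrm{II}_1$ factors: \\ a proof with four unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
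\subjclass[2020]{46L10, 03C20, 03C66}
\keywords{$\mathrm{II}_1$ factor, elementary equivalence, ultrapower, separable model}

\begin{abstract}
We give a short proof of the theorem of Farah, Hart, and Sherman that the theory of any $\T$ factor has continuum many separable models up to isomorphism. Each subset of $\NN$ is encoded by four unitaries in an ultrapower, represented by signed permutation matrices. A comparison of three projections shows that codes for different subsets stay a fixed distance apart in any tracial von Neumann algebra. No theorem about property (T) is used.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the gap between isomorphism and elementary equivalence of $\T$ factors. Farah, Hart, and Sherman showed that the gap is always as large as possible: each elementary equivalence class contains continuum many isomorphism classes of separable factors \cite[Theorem 4.3]{FHS3}. We reprove their result in full (Theorem \ref{T:main}), assuming only basic facts about von Neumann algebras and three textbook theorems of model theory.

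The original proof relies on a family of twisted group factors of $\ZZ^2 \rtimes SL_2(\ZZ)$. Nicoara, Popa, and Sasyk \cite{NPS} proved that these all embed in an ultrapower of the hyperfinite $\T$ factor $\R$, while a separable $\T$ factor contains only countably many of them. Behind this lie the relative property (T) theorem of Kazhdan and Margulis and an extension of it to projective representations. The later accounts known to us, including the survey \cite{GH} and the recent paper \cite{Pe}, take the same route.

We replace this input by a direct calculation. To each $A \subseteq \NN$ we attach a list of relations on four unitaries, whose solutions we call \textit{$A$-systems}. Any finitely many of the relations can be satisfied by signed permutation matrices, so $A$-systems exist in the ultrapowers of every $\T$ factor (Proposition \ref{T:exist}). On the other hand, systems for different sets are at $L^2$-distance at least $1/36$, so a separable factor has room for only countably many sets (Proposition \ref{T:apart}). The only estimate needed is Lemma \ref{T:move}. Roughly, one unitary says that a certain projection is twice as large as another, a second says that it is no larger, and so both projections must be small.

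The general strategy is inherited from \cite{FHS3,NPS,O}, and the estimate descends from a method of Burger \cite{Bu} and Shalom \cite{Sh}. Our contribution is a choice of relations for which both the estimate and the matrix models take only a few lines. Remark \ref{R:credit} gives a closer comparison.

\section{Ultrapowers and elementary submodels} \label{S:back}

Throughout, $\NN = \{1,2,\dots\}$, $\U$ is an arbitrary free ultrafilter on $\NN$, and $\cc = 2^{\aleph_0}$. A \textit{tracial von Neumann algebra} $\M$ comes with a faithful normal tracial state $\tau$ and the norm $\|x\|_2 = \tau(x^*x)^{1/2}$. Its completion in this norm is the Hilbert space $L^2(\M)$, and we call $\M$ \textit{separable} when $L^2(\M)$ is. The \textit{ultrapower} $\M^\U$ is the algebra of bounded sequences in $\M$, modulo those with $\lim_{k \to \U} \|x_k\|_2 = 0$.

A \textit{formula} is a real-valued expression obtained from traces of $*$-polynomials by applying continuous functions and taking suprema and infima over operator norm balls. Two algebras are \textit{elementarily equivalent}, written $\M \equiv \N$, if they give the same value to each formula without free variables. A von Neumann subalgebra $\M_0 \subseteq \M$ is an \textit{elementary submodel} if each formula with parameters in $\M_0$ has the same value in both algebras. A tracial von Neumann algebra elementarily equivalent to a $\T$ factor is itself a $\T$ factor \cite[Section 3.2]{FHS2}.

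The following facts are instances of general theorems about metric structures. See \cite[Sections 5 and 7]{BBHU}, or \cite[Section 4]{FHS2} for the present setting.

\begin{theorem} \label{T:tools}
Let $\M$ be a tracial von Neumann algebra.
\begin{enumerate}
\item (\L o\'{s}) $\M^\U \equiv \M$.
\item (Downward L\"{o}wenheim-Skolem) Each countable subset of $\M$ lies in a separable elementary submodel.
\item (Countable saturation) Consider a set of equations $\varphi_i(x) = c_i$, where the $c_i$ are real and the formulas $\varphi_i$ have parameters in one countable subset of $\M^\U$. If any finitely many can be solved to any accuracy in the unit ball of $\M^\U$, then all of them have a common exact solution there.
\end{enumerate}
\end{theorem}

Part (3) is used only for the next statement, in which CH stands for the continuum hypothesis. This is a case of the well-known uniqueness of saturated models \cite[Proposition 4.13]{FHS2}. The usual proof is recalled in the appendix.

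\begin{proposition} \label{T:ch}
Assume CH. If $\M$ and $\N$ are separable $\T$ factors with $\M \equiv \N$, then $\M^\U \simeq \N^\U$.
\end{proposition}

\section{Systems of unitaries} \label{S:systems}

\begin{definition}
Let $A \subseteq \NN$. A quadruple of unitaries $(u,r,s,z)$ in a von Neumann algebra is an \textit{$A$-system} if the unitaries
$$u_n = s^{n-1} u s^{1-n} \qquad (n \in \NN)$$
are self-adjoint, commute with each other, and satisfy the following for all $n$:
\begin{gather}
r u_{2n-1} r^* = u_{2n}, \qquad r u_{2n} r^* = u_{2n-1} u_{2n}, \label{E:r} \\
z u_n z^* = \begin{cases} -u_n, & n \in A, \\ \phantom{-}u_n, & n \notin A. \end{cases} \label{E:z}
\end{gather}
\end{definition}

One can picture the $u_n$ as reading the entries of a binary sequence. Then $s$ shifts the sequence, $r$ permutes the three nonzero values of each block of two entries, and $z$ flips the entries indexed by $A$.

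\subsection{Ultrapowers contain systems for all sets}

\begin{proposition} \label{T:exist}
If $\N$ is a $\T$ factor and $A \subseteq \NN$, then $\N^\U$ contains an $A$-system.
\end{proposition}

\begin{proof}
For $k \in \NN$, let $V_k$ be the group of $2k$-periodic sequences $x = (x_1, x_2, \dots)$ in $\ZZ/2\ZZ$. Let $a \in V_k$ agree with the indicator function of $A$ in the first $2k$ places. Define unitaries on $\ell^2(V_k)$ by
\begin{align*}
(uf)(x) &= (-1)^{x_1} f(x), & (rf)(x) &= f(x_2,\, x_1 + x_2,\, x_4,\, x_3 + x_4,\, \dots), \\
(sf)(x) &= f(x_2, x_3, \dots), & (zf)(x) &= f(x+a).
\end{align*}
Each of $r,s,z$ has the form $f \mapsto f \circ T$ for a permutation $T$ of $V_k$, so it conjugates multiplication by a function $g$ to multiplication by $g \circ T$. Hence $u_n$ is multiplication by $(-1)^{x_n}$, \eqref{E:r} holds for all $n$, and \eqref{E:z} holds for $n \leq 2k$.

For each $k$, embed $\B(\ell^2(V_k)) \simeq \MM_{4^k}$ unitally in $\N$. This gives four sequences of unitaries in $\N$. Each required relation holds for all large $k$, so the sequences represent an $A$-system in $\N^\U$.
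\end{proof}

\subsection{Separable algebras contain systems for only countably many sets}

The idea of the next proof is to sort binary sequences by the position of their first nonzero entry, which is odd, even, or nonexistent. The position is odd if the first nonzero block is $10$ or $11$, and even if it is $01$. So $r$ weighs odd against even as two to one, while the shift $s$ turns odd into even.

\begin{lemma} \label{T:move}
Let $(u,r,s,z)$ be an $A$-system of operators on a Hilbert space, with $A \neq \varnothing$. For every unit vector $\xi$,
$$\delta := \max_{g \in \{u,r,s,z\}} \|g\xi - \xi\| \geq \frac{1}{36}.$$
\end{lemma}

\begin{proof}
In the abelian von Neumann algebra generated by the $u_n$, form the projections
$$p_0 = I, \qquad p_n = \prod_{j=1}^n \frac{I + u_j}{2}, \qquad q_n = p_{n-1} - p_n = p_{n-1}\frac{I - u_n}{2}.$$
The $p_n$ decrease strongly to a projection $p$. With $\qo = \sum_n q_{2n-1}$ and $\qe = \sum_n q_{2n}$, we have $p + \qo + \qe = I$. We claim that
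\begin{equation} \label{E:three}
r \qe r^* + r^* \qe r = \qo, \qquad s \qo s^* \leq \qe + q_1, \qquad z p z^* \leq \qo + \qe.
\end{equation}

For the first relation, fix $n$ and write $v = u_{2n-1}$, $w = u_{2n}$. Conjugation by $r$ acts as the cycle $v \mapsto w \mapsto vw \mapsto v$, so it fixes $(I+v)(I+w)$. The same holds for the earlier pairs, so $r$ commutes with $p_{2n-2}$. Since $q_{2n} = \frac14 p_{2n-2}(I + v - w - vw)$,
$$r q_{2n} r^* + r^* q_{2n} r = \tfrac14 p_{2n-2} \big[ (I + w - vw - v) + (I + vw - v - w) \big] = \tfrac12 p_{2n-2}(I - v) = q_{2n-1}.$$
Now sum over $n$.

For the second, $p_1 (s p_n s^*) = p_{n+1}$ for $n \geq 0$. Thus $p_1 (s q_n s^*) = q_{n+1}$ for $n \geq 1$, and $p_1 (s \qo s^*) = \qe$. The remaining part of $s \qo s^*$ lies under $I - p_1 = q_1$.

For the third, pick $m \in A$. From $p \leq \frac12(I + u_m)$ we get $z p z^* \leq \frac12(I - u_m) \leq I - p$. This proves \eqref{E:three}.

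Let $\omega(x) = \langle x\xi, \xi \rangle$. Then $\omega(q_1) \leq \frac12 \|\xi - u\xi\| \leq \delta$. If $q$ is a projection and $g \in \{r, r^*, s, z\}$, then
$$|\omega(g q g^*) - \omega(q)| \leq 2\|g^*\xi - \xi\| = 2\|g\xi - \xi\| \leq 2\delta.$$
Applying $\omega$ to the first two relations in \eqref{E:three} therefore gives
$$2\omega(\qe) - 4\delta \leq \omega(\qo) \leq \omega(\qe) + 3\delta.$$
So $\omega(\qe) \leq 7\delta$ and $\omega(\qo) \leq 10\delta$, and the third relation gives $\omega(p) \leq 19\delta$. Adding these, $1 \leq 36\delta$.
\end{proof}

To compare two systems, we let one act from the left and the other from the right, as in \cite{O} and \cite[Theorem 1.2]{NPS}.

\begin{proposition} \label{T:apart}
Let $\M$ be a tracial von Neumann algebra containing an $A$-system $(u,r,s,z)$ and a $B$-system $(u',r',s',z')$, with $A \neq B$. Then
$$\max \{ \|u - u'\|_2,\ \|r - r'\|_2,\ \|s - s'\|_2,\ \|z - z'\|_2 \} \geq \frac{1}{36}.$$
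Consequently a separable tracial von Neumann algebra contains $A$-systems for at most countably many $A$.
\end{proposition}

\begin{proof}
For unitaries $g,h \in \M$, let $\pi(g,h)$ be the unitary $x \mapsto g x h^*$ on $L^2(\M)$. The map $\pi$ is a group homomorphism on pairs of unitaries, and $\pi(-g,h) = \pi(g,-h) = -\pi(g,h)$. It follows that
$$\big( \pi(u,u'),\ \pi(r,r'),\ \pi(s,s'),\ \pi(z,z') \big)$$
is a system for the symmetric difference $A \triangle B \neq \varnothing$. Indeed, its associated sequence $\pi(u_n, u'_n)$ consists of commuting unitaries with square $I$, the relations \eqref{E:r} are inherited, and the two signs from \eqref{E:z} multiply. Apply Lemma \ref{T:move} to the unit vector $I \in L^2(\M)$, noting that $\|g I h^* - I\|_2 = \|g - h\|_2$.

For the last assertion, choose one system for each set $A$ that occurs. These form a $\frac1{36}$-separated subset of a separable metric space, and such a subset is countable.
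\end{proof}

\section{Nonisomorphic separable models} \label{S:main}

We can now prove the theorem of Farah, Hart, and Sherman.

\begin{theorem} \label{T:main} $($\cite[Theorem 4.3]{FHS3}$)$
For every $\T$ factor $\N$, separable or not, there is a family of $\cc$ pairwise nonisomorphic separable $\T$ factors, each elementarily equivalent to $\N$. When $\N$ is separable and CH holds, every member $\M$ of the family satisfies $\M^\U \simeq \N^\U$.
\end{theorem}

\begin{proof}
For each $A \subseteq \NN$, Proposition \ref{T:exist} provides an $A$-system in $\N^\U$. By Theorem \ref{T:tools}(2) it lies in a separable elementary submodel $\N_A \subseteq \N^\U$. Then $\N_A \equiv \N^\U \equiv \N$, and in particular $\N_A$ is a $\T$ factor.

If $\N_B \simeq \N_A$, then $\N_A$ contains a $B$-system. For fixed $A$, Proposition \ref{T:apart} allows this for only countably many $B$. Isomorphism thus partitions the $\cc$ subsets of $\NN$ into countable classes, so there are $\cc$ classes. Choose one factor from each. The statement about ultrapowers is Proposition \ref{T:ch}.
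\end{proof}

\begin{remark}
For $\N = \R$, the $\N_A$ are separable subfactors of $\R^\U$, and at most countably many embed unitally in any one separable $\T$ factor. So the argument also proves the existence statement for which \cite{FHS3} cites \cite{NPS}, and with it Ozawa's theorem that no separable $\T$ factor is universal \cite{O}.
\end{remark}

\begin{remark} \label{R:credit} Here is how the proof relates to earlier work.
\begin{enumerate}
\item The last step, taking separable elementary submodels of $\N^\U$ and counting them, is the argument of \cite{FHS3}. Playing rigidity against separability goes back to Connes \cite{C} and Popa \cite{Po}. The closest precedent for Proposition \ref{T:apart} is \cite[Theorem 1.2]{NPS}, where the quotient of two cocycles plays the role of $A \triangle B$.
\item Lemma \ref{T:move} is an estimate of relative property (T) type. Burger \cite{Bu} obtained such estimates for $\ZZ^2$ by moving pieces of the dual group under an almost invariant spectral measure. Shalom \cite{Sh} extended the method to polynomial rings, sorting characters by their first nonzero coefficients; see also Kassabov \cite{K}. We borrow both ideas. We have not seen elsewhere the particular relations \eqref{E:r} and \eqref{E:z}, or the resulting comparison of odd and even positions.
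\item Apart from the steps in (1), which the two proofs share, the earlier proof has three ingredients. These are relative property (T) for $\ZZ^2 \subset \ZZ^2 \rtimes SL_2(\ZZ)$, its transfer to projective representations through Hilbert-Schmidt operators and spectral perturbation \cite[Lemma 1.1]{NPS}, and a family of cocycles together with approximations on finite quotients. Lemma \ref{T:move} replaces the first two, including the proof of relative property (T) that \cite{NPS} takes as known. The four matrices in Proposition \ref{T:exist} replace the third.
\end{enumerate}
\end{remark}

\appendix

\section{Proof of Proposition \ref{T:ch}}

Let $X$ and $Y$ be the unit balls of $\M^\U$ and $\N^\U$. As $\M$ and $\N$ are separable, both balls have cardinality $\cc$, which is $\aleph_1$ by CH. Call a bijection $\theta$ from a subset of $X$ to a subset of $Y$ \textit{elementary} if it preserves the values of all formulas. The empty map is elementary, because $\M^\U \equiv \N^\U$ by Theorem \ref{T:tools}(1).

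Suppose $\theta$ is elementary with countable domain, and let $a \in X$. Consider all equations
$$\varphi^{\N^\U}(x, \theta(\bar{d})) = \varphi^{\M^\U}(a, \bar{d}),$$
where $\varphi$ is a formula and $\bar{d}$ is a tuple from the domain. Take finitely many of them, with formulas $\varphi_j$, tuples $\bar{d}_j$, and right-hand sides $c_j$. The formula
$$\inf_{\|x\| \leq 1} \max_j |\varphi_j(x, \bar{d}_j) - c_j|$$
vanishes in $\M^\U$, so it vanishes in $\N^\U$ when each $\bar{d}_j$ is replaced by $\theta(\bar{d}_j)$. By Theorem \ref{T:tools}(3) all the equations have a common solution $b \in Y$, and $a \mapsto b$ extends $\theta$ to an elementary map. By symmetry, any element of $Y$ can be added to the range.

Enumerate $X$ and $Y$ in order type $\omega_1$. At stage $\alpha < \omega_1$, take the union of the maps built so far, which is countable and elementary. Add the $\alpha$th element of $X$ to its domain and the $\alpha$th element of $Y$ to its range. The union over all stages is an elementary bijection $\theta: X \to Y$. It preserves $\|P(\bar{a})\|_2$ for every $*$-polynomial $P$, so $P(\bar{a}) \mapsto P(\theta(\bar{a}))$ is a well-defined $*$-isomorphism of $\M^\U$ onto $\N^\U$. \qed

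\begin{thebibliography}{99}

\bibitem{BBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson, and A. Usvyatsov, \textit{Model theory for metric structures}, in: Model theory with applications to algebra and analysis, Vol. 2, London Math. Soc. Lecture Note Ser. \textbf{350}, Cambridge Univ. Press, 2008, 315--427.

\bibitem{Bu} M. Burger, \textit{Kazhdan constants for $SL(3,\ZZ)$}, J. Reine Angew. Math. \textbf{413} (1991), 36--67.

\bibitem{C} A. Connes, \textit{A factor of type $\T$ with countable fundamental group}, J. Operator Theory \textbf{4} (1980), 151--153.

\bibitem{FHS2} I. Farah, B. Hart, and D. Sherman, \textit{Model theory of operator algebras II: Model theory}, Israel J. Math. \textbf{201} (2014), 477--505.

\bibitem{FHS3} I. Farah, B. Hart, and D. Sherman, \textit{Model theory of operator algebras III: Elementary equivalence and $\T$ factors}, Bull. Lond. Math. Soc. \textbf{46} (2014), 609--628.

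\bibitem{GH} I. Goldbring and B. Hart, \textit{A survey on the model theory of tracial von Neumann algebras}, arXiv:2210.15508.

\bibitem{K} M. Kassabov, \textit{Universal lattices and unbounded rank expanders}, Invent. Math. \textbf{170} (2007), 297--326.

\bibitem{NPS} R. Nicoara, S. Popa, and R. Sasyk, \textit{On $\T$ factors arising from 2-cocycles of w-rigid groups}, J. Funct. Anal. \textbf{242} (2007), 230--246. Numbering as in arXiv:math/0401139.

\bibitem{O} N. Ozawa, \textit{There is no separable universal $\T$-factor}, Proc. Amer. Math. Soc. \textbf{132} (2004), 487--490.

\bibitem{Pe} J. Peterson, \textit{On ultraproduct approximations and property (T) factors}, arXiv:2605.16669.

\bibitem{Po} S. Popa, \textit{Correspondences}, INCREST preprint, 1986.

\bibitem{Sh} Y. Shalom, \textit{Bounded generation and Kazhdan's property (T)}, Publ. Math. Inst. Hautes \'{E}tudes Sci. \textbf{90} (1999), 145--168.

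\end{thebibliography}

\end{document}
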